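\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\Serg}{\St_{\mathrm{erg}}}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf A short proof that ergodic states\\[0.5ex] on type III$_1$ factors are generic}
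\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Marrakchi and Vaes proved that on a type III$_1$ factor with separable predual, the normal states with trivial centralizer form a dense $G_\delta$ set. We deduce this from a commutator identity, one application of the Connes-St{\o}rmer transitivity theorem and the fact that the boundary of a closed set is nowhere dense. The deduction uses no ultrapowers, no local quantization and no modular theory.
\end{abstract}

\section{Introduction}

To a normal state $\vphi$ on a von Neumann algebra $M$, one associates the von Neumann subalgebra
$$M_\vphi = \{ x \in M \mid \vphi(ax-xa) = 0 \;\text{ for all } a \in M \} \; ,$$
called its \emph{centralizer}. One calls $\vphi$ \emph{ergodic} when $M_\vphi = \C 1$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq.null}
pMp \subset M_\vphi \quad\text{for every projection $p \in M$ with $\vphi(p) = 0$,}
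\end{equation}
so an ergodic state is automatically faithful. For a faithful state, $M_\vphi$ consists of the fixed points of the modular flow $\si^\vphi$, which explains the terminology.

Herman and Takesaki \cite{HT70} found the first ergodic state on a nontrivial factor, and Longo \cite[Proof of Theorem 3]{Lon78} showed that such a factor has to be of type III$_1$. Whether all type III$_1$ factors with separable predual occur in this way was settled by Marrakchi and Vaes in \cite[Theorem A]{MV23}. Their theorem has since been applied by Isono \cite{Iso25} to cocycle perturbations of automorphisms, and Houdayer and Marrakchi have obtained an analogue for trace preserving actions \cite[Theorem 4.7 and Corollary 5.7]{HM26}. The purpose of this note is to give a simpler proof of it.

We write $\St_1(M)$ for the set of normal states on $M$, which is complete for the norm distance, and $\Serg(M)$ for the set of those that are ergodic.

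\begin{letterthm}[Marrakchi-Vaes]\label{thmA}
For a von Neumann algebra $M \neq \C 1$ with separable predual, the following are equivalent.
\begin{enumerate}
\item $M$ is a factor of type III$_1$.
\item $M$ has an ergodic faithful normal state.
\item $\Serg(M)$ is a dense $G_\delta$ in $\St_1(M)$.
\end{enumerate}
\end{letterthm}

The substance lies in $1 \Rightarrow 3$. In \cite{MV23}, the Connes-St{\o}rmer theorem \cite{CS76} is used to show that the asymptotic centralizer of a faithful normal state is a II$_1$ factor. Popa's local quantization theorem \cite[Theorem A.1.2]{Pop92} is applied in that factor. The resulting partition of unity is lifted to $M$, and the state is reweighted along it so as to avoid the point spectrum of a modular operator. This gives estimates on conditional expectations onto centralizers, which feed into a Baire category argument.

Instead of making the centralizer almost trivial, we only make it lose one element. The map $\vphi \mapsto M_\vphi$ is upper semicontinuous, so its discontinuity points form a meager set. It thus suffices to find, for each nonergodic $\vphi$, a single element of $M_\vphi$ that stays away from the centralizers of suitable nearby states. When $M_\vphi$ is nonabelian, this follows from a commutator identity (Lemma \ref{lem.perturb}). When $M_\vphi$ is abelian, the Connes-St{\o}rmer theorem provides a nearby state whose centralizer contains a unitary that moves a given projection $p \in M_\vphi$ under $1-p$, and the same identity applies. Nonfaithful states need no separate treatment.

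Several ingredients come from earlier work. From \cite{MV23} we keep the use of Baire's theorem and the compactness argument for semicontinuity \cite[Lemma 2.4]{MV23}. Applying the Connes-St{\o}rmer theorem in a corner to adjust a partial isometry is a device from \cite[Lemma 2.3]{MV23} and \cite{AH12}. The argument with boundaries of closed sets is the standard proof of Fort's theorem \cite{For51} on the continuity points of semicontinuous set valued maps. Continuity points of a different centralizer map are used, for other purposes, in \cite[Section 6]{AFJ26}.

Theorem \ref{thmA} is proven in Section \ref{sec.proof}. In Section \ref{sec.remarks}, we comment on the role of the hypotheses.

\section{\boldmath Generic states on type III$_1$ factors}\label{sec.proof}

We start with Longo's implication $2 \Rightarrow 1$. It rests on the following standard fact from \cite[Sections 2.2 and 3.2]{Con72}. If $\vphi$ is a faithful normal state on a factor $M$ and $M_\vphi$ is a factor, then $\Sp(\Delta_\vphi) \cap \R_+^*$ is a closed subgroup of $\R_+^*$, and it equals $\R_+^*$ exactly when $M$ is of type III$_1$. The eigenoperator argument below is the usual one, cf.\ \cite[Lemma 2.1]{MV23}.

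\begin{lemma}\label{lem.longo}
A von Neumann algebra $M \neq \C 1$ with an ergodic state $\vphi$ is a type III$_1$ factor.
\end{lemma}
\begin{proof}
The center of $M$ lies in $M_\vphi$, so $M$ is a factor. Suppose that it is not of type III$_1$. Then $\Sp(\Delta_\vphi) \cap \R_+^*$ is a cyclic group, so that $\si_T^\vphi = \id$ for some $T > 0$. Take $x \in M$ and $\mu = e^{2\pi n/T}$ with $n \in \Z \setminus \{0\}$. The Fourier coefficient $y = \int_0^T \mu^{-is} \si_s^\vphi(x) \, ds$ satisfies $\si_s^\vphi(y) = \mu^{is} y$. Hence $y^*y$ and $yy^*$ lie in $M_\vphi = \C 1$, and both equal $\|y\|^2 1$. The KMS condition gives $\vphi(yy^*) = \mu \, \vphi(y^*y)$, so $y = 0$. The periodic function $s \mapsto \si_s^\vphi(x)$ is therefore constant. We get $M = M_\vphi = \C 1$, a contradiction.
\end{proof}

For $\om \in M_*$ and $a,b \in M$, we write $(a \om b)(x) = \om(bxa)$. Apart from Baire's theorem and the comparison of projections, the proof of $1 \Rightarrow 3$ relies only on the following result, stated here for multiples of states.

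\begin{theorem}[{Connes-St{\o}rmer, \cite[Theorem 4]{CS76}}]\label{thm.CS}
Let $\om_1,\om_2$ be positive normal functionals on a type III$_1$ factor $N$ with separable predual, such that $\om_1(1) = \om_2(1)$. For every $\eps > 0$, there is a unitary $w \in N$ with $\|w \om_1 w^* - \om_2\| < \eps$.
\end{theorem}

From now on, $M$ is a von Neumann algebra with separable predual. We equip
$$K = \{x \in M \mid 0 \leq x \leq 1\}$$
with the weak$^*$ topology, for which it is compact and metrizable.

\begin{lemma}\label{lem.closed}
If $L \subset K$ is closed, then $F(L) = \{\vphi \in \St_1(M) \mid M_\vphi \cap L \neq \emptyset\}$ is closed in $\St_1(M)$.
\end{lemma}
\begin{proof}
Let $\vphi_n \to \vphi$ and $x_n \in M_{\vphi_n} \cap L$. Along a subsequence, $x_n \to x \in L$. For every $a \in M$, we have $|\vphi(a x_n - x_n a)| \leq 2 \|a\| \, \|\vphi - \vphi_n\| \to 0$. So $x \in M_\vphi \cap L$.
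\end{proof}

By a \emph{symmetry}, we mean a self-adjoint unitary. The next lemma is a version of the familiar fact that an off-diagonal perturbation, however small, splits a double eigenvalue of a matrix.

\begin{lemma}\label{lem.perturb}
Let $\vphi,\om \in \St_1(M)$ and let $u \in M_\vphi$ be a symmetry. There are $\psi \in \St_1(M)$ arbitrarily close to $\vphi$ such that $\om(uxu) = \om(x)$ for all $x \in M_\psi$.
\end{lemma}
\begin{proof}
The element $c = (1+iu)/\sqrt{2}$ is a unitary with $c^2 = iu$. Put $\theta = c \om c^* \in \St_1(M)$. For every $x \in M$, the commutator $z = ux-xu$ anticommutes with $u$, so that $c^* z c = z c^2 = i(uxu-x)$. Thus,
\begin{equation}\label{eq.commutator}
\theta(ux-xu) = i \, \om(uxu - x) \; .
\end{equation}
Take $\psi = (1-\delta) \vphi + \delta \theta$ with any $0 < \delta < 1$, and let $x \in M_\psi$. Then $\psi(ux-xu) = 0$ because $x \in M_\psi$, and $\vphi(ux-xu) = 0$ because $u \in M_\vphi$. So both sides of \eqref{eq.commutator} vanish.
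\end{proof}

We can now show that the centralizer is discontinuous at every nonergodic state.

\begin{lemma}\label{lem.jump}
Assume that $M$ is a type III$_1$ factor and that $\vphi \in \St_1(M)$ is not ergodic. There exist $p \in M_\vphi \cap K$ and an open neighborhood $V$ of $p$ in $K$ such that $\vphi$ is a limit of normal states $\psi$ with $M_\psi \cap V = \emptyset$.
\end{lemma}
\begin{proof}
\emph{Case 1: $M_\vphi$ is nonabelian.} Take noncommuting projections $p,r \in M_\vphi$ and put $u = 2r-1$. Since $upu \neq p$, there is an $\om \in \St_1(M)$ with $\om(upu) \neq \om(p)$. By Lemma \ref{lem.perturb}, we can take $V = \{x \in K \mid \om(uxu) \neq \om(x)\}$.

\smallskip

\emph{Case 2: $M_\vphi$ is abelian.} Take a projection $p \in M_\vphi$ different from $0$ and $1$, and write $q = 1-p$. Exchanging $p$ and $q$ if necessary, we have $t = \vphi(p) \leq 1/2$. Since $pMp$ is nonabelian, \eqref{eq.null} gives $t > 0$. As $p \in M_\vphi$, we have $\vphi = \al + \be$ with $\al = p \vphi p$ and $\be = q \vphi q$. The set
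$$V = \{x \in K \mid \al(x) > \be(x) + t/2\}$$
is an open neighborhood of $p$. Fix $0 < \eps < t/2$.

Choose a projection $f \leq q$ different from $0$ and $q$. All nonzero projections of $M$ are equivalent, so there is a $v \in M$ with $v^*v = p$ and $vv^* = q-f$. Also choose a positive normal functional $\gamma = f \gamma f$ with $\gamma(1) = 1-2t$. Both $v \al v^* + \gamma$ and $\be$ are supported under $q$ and have mass $1-t$. We apply Theorem \ref{thm.CS} to them in the factor $qMq \cong M$ and obtain a unitary $w \in qMq$. After replacing $(f,v,\gamma)$ by $(wfw^*,wv,w\gamma w^*)$, we have
\begin{equation}\label{eq.close}
\| v \al v^* + \gamma - \be \| < \eps \; .
\end{equation}

The symmetry $u = v + v^* + f$ satisfies $up = v$ and $uf = f$, so that $u \al u = v \al v^*$ and $u \gamma u = \gamma$. The state
$$\vphi_0 = \al + u \al u + \gamma$$
is thus invariant under conjugation by $u$, which means that $u \in M_{\vphi_0}$. By \eqref{eq.close}, $\|\vphi_0 - \vphi\| < \eps$. Lemma \ref{lem.perturb}, applied to $\vphi_0$ and $\om = t^{-1} \al$, gives a $\psi \in \St_1(M)$ with $\|\psi - \vphi\| < \eps$ and $\al(x) = \al(uxu)$ for all $x \in M_\psi$. For $x \in M_\psi \cap K$, we then get from \eqref{eq.close} that
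$$\al(x) = \al(uxu) \leq (v \al v^* + \gamma)(x) \leq \be(x) + \eps \; ,$$
so that $x \notin V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Clearly $3 \Rightarrow 2$, and $2 \Rightarrow 1$ is Lemma \ref{lem.longo}. To prove $1 \Rightarrow 3$, let $(L_n)_{n \in \N}$ be the closures of the members of a countable basis for the topology of $K$. By Lemma \ref{lem.closed}, the sets $F_n = F(L_n)$ are closed. Their boundaries $\partial F_n$ in $\St_1(M)$ are therefore closed and nowhere dense. By Baire's theorem, it is enough to check that
$$\St_1(M) \setminus \Serg(M) = \bigcup_{n \in \N} \partial F_n \; .$$

If an ergodic state belongs to $F_n$, then $L_n$ contains a scalar. In that case, $F_n = \St_1(M)$ and $\partial F_n = \emptyset$. So no $\partial F_n$ contains an ergodic state.

If $\vphi$ is not ergodic, take $p$ and $V$ as in Lemma \ref{lem.jump} and choose $n$ with $p \in L_n \subset V$. Then $\vphi \in F_n$, while $\vphi$ is a limit of states outside $F_n$. So $\vphi \in \partial F_n$.
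\end{proof}

\section{Concluding remarks}\label{sec.remarks}

\begin{remark}
In the proof of $1 \Rightarrow 3$, the assumption that $M$ is a type III$_1$ factor only enters in Case 2 of Lemma \ref{lem.jump}. For an arbitrary von Neumann algebra with separable predual, Case 1 still places every state with nonabelian centralizer in one of the sets $\partial F_n$. A generic normal state thus always has an abelian centralizer.
\end{remark}

\begin{remark}
Separability of the predual is what allows us to work with countably many sets $L_n$. It cannot be omitted: as observed in \cite[Remark 2.7]{MV23}, the Ocneanu ultrapower of a type III$_1$ factor with separable predual is a type III$_1$ factor without ergodic states.
\end{remark}

\end{document}
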